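\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Fp}{\overline{\mathbb{F}}_p}
\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\mft}{\mathfrak{t}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\sK}{\mathsf{K}}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
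\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[On the extension step of abundance]
{On the extension step of abundance in numerical dimension $n-2$ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be an effective divisor on a smooth projective non-uniruled variety $X$ of dimension $n\ge 4$ and characteristic $p>\binom{n-1}{2}$. Suppose that $D-K_X$ is nef and that $D|_D$ is semiample. We prove that $D$ is abundant when its numerical dimension is $n-2$. For fourfolds this covers every $p>3$, and $D$ is then semiample. We also treat divisors whose normal bundle defines a fibration in abelian varieties of any dimension.
\end{abstract}

\maketitle

\section{Introduction}

The Minimal Model Program turns numerical information about the canonical divisor into morphisms. The base point free theorem does this in the presence of bigness, and the abundance conjecture predicts that bigness is not needed. In positive characteristic the usual vanishing theorems fail, but the Frobenius morphism sometimes gives more than they would. Keel's semiampleness criterion \cite{Keel} is the basic example. Another is the following theorem of Nakamura and Witaszek, which builds on their work with Martinelli \cite{MNW} and is false over every other algebraically closed field.

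\begin{theorem}[{\cite[Theorem 1.2]{NW}}]\label{theorem:NW}
Let $p>5$. On a projective log canonical threefold pair $(X,\Delta)$ over $\Fp$, every nef $\mbQ$-Cartier $\mbQ$-divisor $D$ with $D-(K_X+\Delta)$ nef and big is semiample.
\end{theorem}

In higher dimensions this statement contains abundance. Let $X$ be smooth, let $D$ and $D-K_X$ be nef, and let $A$ be ample. If $S$ is the negative section of $\pi\colon P=\mbP(\mcO_X\oplus A)\to X$, then $\pi^*D-(K_P+S)$ is nef and big. So Theorem \ref{theorem:NW} for $(P,S)$ would make $D$ semiample.

The standard approach to such a statement has three steps. One finds an effective member of a multiple of $D$, proves semiampleness on it by induction, and then extends the resulting fibration to $X$. This paper is about the third step.

\begin{question}\label{question:extension}
Let $D$ be an effective divisor on a smooth projective variety $X$ of positive characteristic. Assume that $D-K_X$ is nef and that $D|_D$ is semiample. Is the Iitaka dimension $\kappa(D)$ equal to the numerical dimension $\nu(D)$?
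\end{question}

In characteristic zero, extension theorems of this kind rest on Hodge theory or on $L^2$ estimates (\cite{Miyaoka}, \cite{Kawamata}, \cite{DHP}). In positive characteristic, the case of surfaces goes back to Mumford \cite{Mumford}, and Totaro \cite{Totaro} showed that a condition on $K_X$ is necessary even over $\Fp$. For log canonical divisors on threefolds, Z.~Xu \cite{Xu2} settled the case $\nu=2$. The case $\nu=1$, where the expected fibres are surfaces, was the last open case of threefold abundance. It was proved in 2026 by OpenAI for $p>3$ \cite{OAI3} and by Bernasconi, Witaszek and Xu for $p>42$ \cite{BWX}.

Our main result answers Question \ref{question:extension} for non-uniruled varieties of any dimension when the expected fibres are surfaces.

\begin{theorem}[Main theorem]\label{theorem:main}
Let $X$ be a smooth projective non-uniruled variety of dimension $n\ge4$ over an algebraically closed field of characteristic $p>3$. Let $D$ be an effective divisor such that $D-K_X$ is nef, $D|_D$ is semiample, and $\nu(D)=n-2$. Assume that $p>\binom{n-1}{2}$ or that $c_2(X)\cdot D^{n-2}\ge0$. Then $\kappa(D)=n-2$.
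\end{theorem}

\noindent
The condition on $D-K_X$ holds when $K_X\equiv0$ and when $D\in|mK_X|$. The divisor $D$ may be reducible, non-reduced and arbitrarily singular, and no ordinarity or liftability is assumed. The theorem includes the case of abelian surface fibres, in which $c_2(X)\cdot D^{n-2}=0$ and the polynomial $\chi(X,mD)$ has no term of degree $n-2$.

In dimension four the conclusion is stronger.

\begin{theorem}\label{theorem:fourfold}
Let $X$ be a smooth projective non-uniruled fourfold over an algebraically closed field of characteristic $p>3$.
\begin{enumerate}
\item Let $D$ be a nef effective divisor with $\nu(D)=2$ and $D-K_X$ nef. Then $D$ is semiample if and only if its restriction to $\Supp D$ is semiample.
\item Let $S$ be a nef prime divisor with $\nu(S)=2$ which is normal and has log canonical singularities. If $K_X\sim_{\mbQ}tS$ for some rational $t\ge0$, then $S$ is semiample.
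\end{enumerate}
\end{theorem}

To prove Theorem \ref{theorem:main}, we ask whether sections of $A+aD$ are linearly independent over the field of $q$-th powers, where $q=p^e$. If they are, a determinant is nonzero, and its degree bounds its order of vanishing along $D$. Two local results show that it vanishes to higher order than this. First, Serre duality on the generic fibre of the fibration of $D$ gives a quadratic bound for iterated extensions of powers of the normal bundle (Proposition \ref{proposition:growth}). For fourfolds, this bound alone misses a contradiction by a constant factor. Second, applying the bound at many widely separated powers of Frobenius gains an arbitrarily large factor (Proposition \ref{proposition:estimate}). The resulting linear relations fibre $X$ in subvarieties of dimension at most three, to which threefold abundance applies.

The second result holds for fibres of any dimension and in every positive characteristic, and it also gives the following.

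\begin{theorem}\label{theorem:abelian}
Let $D$ be a prime divisor on a smooth projective variety $X$ over an algebraically closed field of positive characteristic. Assume that $D|_D$ is semiample and that the geometric generic fibre of its semiample fibration is an abelian variety of dimension $g$, where $1\le g\le\nu(D)$. Then there exist a projective birational morphism $X'\to X$, a surjection $X'\to Y$ onto a projective variety with
\[
\dim Y\ge\nu(D)-g+1,
\]
and an ample $\mbQ$-divisor $H$ on $Y$ such that $D|_{X'}-H|_{X'}$ is pseudo-effective.
\end{theorem}

\noindent
This fails in characteristic zero. A counterexample with $\nu=g=1$ is the ruled surface given by the nonsplit extension of $\mcO$ by $\mcO$ on an elliptic curve.

\medskip

We do not prove the abundance conjecture in numerical dimension $n-2$: the effectivity of $D$ and the semiampleness of $D|_D$ are hypotheses. Theorems \ref{theorem:main} and \ref{theorem:fourfold} use threefold abundance, and so depend on the preprint \cite{OAI3}, or on \cite{BWX} when $p>42$. Theorem \ref{theorem:abelian} does not.

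Some ingredients are borrowed. Primitive cycles come from \cite{Mumford} and are also used in \cite{Miyaoka} and \cite{Du}. Comparing the degree of an evaluation determinant with its order of vanishing is the determinant method of \cite{BP}, and a Frobenius version of it appears in OpenAI's work on abundance in characteristic zero \cite{OAI0}. The count of extensions in Proposition \ref{proposition:growth} is in the spirit of \cite{Mukai2}.

\subsection*{Notation and conventions}
\begin{itemize}
\item We work over an algebraically closed field $k$ of characteristic $p>0$. The absolute Frobenius is denoted by $F$, and $q=p^e$.
\item We use additive notation for line bundles. The pullback of $D$ to $V$ is denoted by $D|_V$, or simply by $D$ inside an intersection number.
\item For a nef divisor $D$ on a projective variety $V$, we set
\[
\gamma(V)=\dim V-\nu(D|_V).
\]
If $A$ is nef and big on $V$, then $\gamma(V)$ is the order of vanishing at $\epsilon=0$ of the polynomial $(D+\epsilon A)^{\dim V}\cdot V$. So $\gamma$ is constant in flat families and invariant under generically finite covers.
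\item The letter $C$ denotes a positive constant which may change from line to line.
\end{itemize}

\section{Preliminaries}

We collect the known results that we use, and derive two consequences of them.

\begin{theorem}[{\cite[Theorem 0.2, Lemmas 1.4 and 2.10]{Keel}}]\label{theorem:Keel}
Let $L$ be a nef line bundle on a projective scheme $Y$ over $k$. Then $L$ is semiample in each of the following cases.
\begin{enumerate}
\item It is semiample on the union of the subvarieties on which it is not big.
\item Its pullback under a finite universal homeomorphism is semiample.
\item $Y$ is a normal variety and the pullback of $L$ under a proper surjection is semiample.
\end{enumerate}
\end{theorem}

In the next theorem, (1) follows from the threefold MMP (\cite{HX}, \cite{Birkar}, \cite{BW}, \cite{HW}). Assertion (2) is proved in \cite{XZ}, \cite{Xu1} and \cite{Xu2} when $\nu\neq1$, and in \cite{OAI3} when $\nu=1$ (see also \cite{BWX}).

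\begin{theorem}\label{theorem:threefold}
Assume that $p>3$.
\begin{enumerate}
\item If $V$ is a smooth projective non-uniruled threefold, then $K_V$ is pseudo-effective, and every klt pair $(V,\Delta)$ has a $\mbQ$-factorial log minimal model.
\item If $(V,\Delta)$ is a projective log canonical threefold pair with rational boundary and $K_V+\Delta$ is nef, then $K_V+\Delta$ is semiample.
\end{enumerate}
\end{theorem}

Inseparable base change can only decrease the canonical divisor.

\begin{theorem}[{\cite{Tanaka}, \cite[Theorem 1.1]{JW}}]\label{theorem:basechange}
Let $U$ be a normal proper variety over a field $k'$ which is algebraically closed in the function field of $U$. Let $V$ be the normalization of $(U\otimes_{k'}\overline{k'})_{\mathrm{red}}$. Then $K_U|_V-K_V$ is linearly equivalent to an effective divisor.
\end{theorem}

We need three inequalities for nef divisors. The first is the main theorem of \cite{JL}. The others are Siu's criterion and the Hodge index theorem, whose proofs in \cite[Theorems 2.2.15 and 1.6.1]{Lazarsfeld} work in every characteristic.

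\begin{theorem}\label{theorem:inequalities}
Let $P,H,A,N_i$ be nef $\mbQ$-divisors on a projective variety of dimension $n$.
\begin{enumerate}
\item $(P^n)(H^c\cdot A^{n-c})\le\binom nc(H^c\cdot P^{n-c})(P^c\cdot A^{n-c})$ for $0\le c\le n$.
\item If $P^n>n\,H\cdot P^{n-1}$, then $P-H$ is big.
\item The form $(u,v)\mapsto u\cdot v\cdot N_1\cdots N_{n-2}$ has at most one positive eigenvalue.
\end{enumerate}
\end{theorem}

The following lemma is a form of Demailly's self-intersection inequality \cite{Demailly}. Its proof uses a theorem of Musta\c{t}\u{a} \cite[Theorem 7.2]{Mustata}: if $\Theta$ is pseudo-effective on a smooth projective variety, $G$ is ample, and a subvariety $Z$ lies in the non-nef locus $\mathbf{B}_-(\Theta)$, then $\lim_{\epsilon\to0^+}\ord_Z\|\Theta+\epsilon G\|>0$.

\begin{lemma}\label{lemma:subvariety}
Assume that $k$ is uncountable. Let $D$ be a nef divisor and $A$ any divisor on a smooth projective variety $V$ of positive dimension. Let $x\in V$ be a closed point and let $s\in\mbQ_{>0}$. Suppose that for infinitely many $a$, some member of $|A+aD|$ has multiplicity at least $sa$ at $x$. Then there is a subvariety $Z\subsetneq V$ through $x$ with $\gamma(Z)\ge\gamma(V)$.
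\end{lemma}

\begin{proof}
Let $\mu$ be the blow-up of $x$, with exceptional divisor $E$. Then $\Theta=\mu^*D-sE$ is pseudo-effective. Choose $Z$ of maximal dimension among $\{x\}$ and the positive-dimensional subvarieties through $x$ whose strict transform lies in $\mathbf{B}_-(\Theta)$. Its codimension $d$ is positive.

Fix an ample $G$ with $\mu^*G-E$ ample, and put $P=D+\epsilon G$ for a small rational $\epsilon>0$. For $l$ sufficiently divisible, let $\Lambda\subset|lP|$ consist of the divisors with multiplicity at least $l(s+\epsilon)$ at $x$. By maximality, $Z$ is an irreducible component of the base locus of $\Lambda$. Every member of $\Lambda$ has multiplicity at least $l\tau$ along $Z$, where $\tau>0$ is independent of $\epsilon$ and $l$. This is clear if $Z=\{x\}$, and is Musta\c{t}\u{a}'s theorem otherwise.

Intersect $d$ general members of $\Lambda$ one at a time, discarding at each step the components which do not contain $Z$. Each intersection is proper, and the result is $Z$ with multiplicity at least $(l\tau)^d$ (\cite[Corollary 12.4]{Fulton}). Hence $\tau^d\,P^{\dim Z}\cdot Z\le P^{\dim V}$. Letting $\epsilon\to0$ gives the claim.
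\end{proof}

The last result of this section is a variant of an argument of Langer \cite{Langer2}; see also \cite[Section 2]{XZ}.

\begin{proposition}\label{proposition:c2}
Let $X$ be a smooth projective non-uniruled variety of dimension $n\ge3$, let $D$ be nef with $\nu(D)\ge n-2$, and let $A$ be ample. Then $K_X\cdot D^{n-2}\cdot A\ge0$. If equality holds and $p>\binom{n-1}2$, then
\[
2n\,c_2(X)\cdot D^{n-2}\ge(n-1)K_X^2\cdot D^{n-2}.
\]
\end{proposition}

\begin{proof}
By \cite{MM}, a normal projective variety is uniruled if its canonical divisor is negative on a product of nef divisors. This gives the first assertion.

For the second, take slopes with respect to $A\cdot D^{n-2}$. We use three results from \cite[Theorems 2.7, 3.2 and 6.1]{Langer1}: the Harder--Narasimhan quotients of $F^{e*}T_X$ are strongly semistable for $e\gg0$; strongly semistable sheaves satisfy the Bogomolov inequality; and their tensor products are strongly semistable. So it suffices to show that $T_X$ is strongly semistable.

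Suppose that it is not. Let $p^e\mu_1\ge\dots\ge p^e\mu_n$ be the Harder--Narasimhan slopes of $F^{e*}T_X$ for $e\gg0$, repeated according to rank. Then $\sum\mu_i=0$ and $\mu_n<0$. Let $r$ be the number of positive $\mu_i$. We claim that
\begin{equation}\label{eq:gap}
p(\mu_i-\mu_{i+1})>-\mu_n\quad\text{for some } i\le r.
\end{equation}
If $r=n-1$, take $i=r$. If $r\le n-2$ and \eqref{eq:gap} fails, then $p\mu_i\le-(r+1-i)\mu_n$ for $i\le r$. Summing gives $-p\mu_n\le-\binom{r+1}2\mu_n$, contrary to $p>\binom{n-1}2$.

Let $\mcF_e\subset F^{e*}T_X$ be the step of rank $i$ of the filtration. By \eqref{eq:gap} we have $p^e\mu_i+\mu_n>p^e\mu_{i+1}$ for every $e\ge1$. So the second fundamental form $\mcF_e\otimes T_X\to F^{e*}T_X/\mcF_e$ of the canonical connection vanishes, and $\mcF_e$ descends along Frobenius. Repeating this, we get $\mcF_e=F^{e*}\mcF$ for a saturated $\mcF\subset T_X$. Since $2\mu_i>\mu_{i+1}$ and $p\mu_i>\mu_{i+1}$, the sheaf $\mcF$ is closed under brackets and $p$-th powers. The quotient $\phi\colon X\to X/\mcF$ satisfies $\phi^*K_{X/\mcF}=K_X-(p-1)c_1(\mcF)$ (\cite{Ekedahl}), and this has negative degree. Thus $X/\mcF$ is uniruled, and so is $X$, a contradiction.
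\end{proof}

\section{Proof of the main theorem}

Until Subsection \ref{subsection:end}, we assume only that $X$ is a smooth projective variety of dimension $n$ and that $D\ne0$ is an effective divisor which is not big and for which $D|_D$ is semiample. In particular $D$ is nef. We fix a very ample divisor $A$ and put
\[
\nu=\nu(D),\qquad g=n-\nu\ge1.
\]

\subsection{Vertical functions}

Call a divisor $H$, on $X$ or on a generically finite cover of $X$, \emph{vertical} if $H\cdot D^\nu\cdot A^{g-1}=0$. An effective divisor is vertical if and only if all its components are. A nonzero rational function has vertical poles if and only if it has vertical zeros, so the functions with vertical poles form a subfield of $k(X)$. We call them \emph{vertical functions}, and denote the transcendence degree of this field by $c(D)$.

\begin{lemma}\label{lemma:vertical}
Let $W\to X$ be a generically finite surjection from a normal projective variety, and let $W\to Y$ be a surjection onto a projective variety. Let $H$ be the pullback of an ample divisor on $Y$, and let $V$ be a component of a general fibre. Then $\gamma(V)\le g$, with equality if and only if $H$ is vertical. In that case $D|_W-\delta H$ is pseudo-effective for some $\delta>0$.
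\end{lemma}

\begin{proof}
Put $c=\dim Y$. The polynomial $H^c\cdot(D+\epsilon A)^{n-c}$ vanishes to order $\gamma(V)$ at $\epsilon=0$. Since $H^{c+1}=0$, Theorem \ref{theorem:inequalities} (1) gives
\[
(D+\epsilon A)^n\le(D+H+\epsilon A)^n\le C\,H^c\cdot(D+\epsilon A)^{n-c}
\]
for $0<\epsilon\le1$. So $\gamma(V)\le g$. If equality holds, the coefficient of $\epsilon^{g-1}$ in the middle term vanishes, and so $H$ is vertical.

Conversely, if $H$ is vertical then $H\cdot(D+\epsilon A)^{n-1}=O(\epsilon^g)$. By Theorem \ref{theorem:inequalities} (2), there is $\delta>0$ such that $D+\epsilon A-\delta H$ is big on $W$ for all small $\epsilon>0$. Hence $D|_W-\delta H$ is pseudo-effective, and $\delta^cH^c\cdot(D+\epsilon A)^{n-c}\le(D+\epsilon A)^n$. This gives $\gamma(V)\ge g$.
\end{proof}

Call a subvariety of $X$ \emph{movable} if it belongs to a flat family, over an irreducible base, whose total space dominates $X$.

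\begin{lemma}\label{lemma:c}
\begin{enumerate}
\item The number $c(D)$ is the largest codimension of a movable subvariety $V$ with $\gamma(V)\ge g$. In particular $c(D)\le\nu$, and $c(D)$ does not change when $k$ is enlarged.
\item Suppose that $c(D)=\nu$. Then there exist a generically finite surjection $W\to X$ from a normal projective variety, an equidimensional morphism $h\colon W\to Y$ with connected fibres onto a smooth projective variety of dimension $\nu$, and a nef and big effective $\mbQ$-divisor $D_Y$ with $D|_W=h^*D_Y$. In particular $\kappa(D)=\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A transcendence basis of vertical functions defines a dominant map $X\dashrightarrow(\mbP^1)^{c(D)}$. Lemma \ref{lemma:vertical}, applied to its normalized graph, gives a movable $V$ of codimension $c(D)$ with $\gamma(V)=g$.

Conversely, let $V$ be movable of codimension $c$ with $\gamma(V)\ge g$. Take the closure of its family in the Hilbert scheme, cut the base by general hyperplanes down to dimension $c$, and replace it by a smooth projective alteration $Y$ (\cite{deJong}). Let $W$ be the normalization of the total space. Then $h\colon W\to Y$ is equidimensional with connected fibres, and $W\to X$ is a generically finite surjection. By Lemma \ref{lemma:vertical}, every element of $k(Y)$ has vertical poles on $W$. The coefficients of its minimal polynomial over $k(X)$ have poles only along the images of these, so they are vertical functions. Hence $c\le c(D)$.

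(2) Apply this construction with $c=\nu$. Every fibre of $h$ has pure dimension $g$ and degree zero against $D\cdot A^{g-1}$. As $D$ is nef, it is numerically trivial on every fibre. Now the support of an effective $\mbQ$-Cartier divisor which is numerically trivial on all fibres is a union of fibres. This applies to $D|_W$, and to $D|_W-h^*D_Y$, where $D_Y$ is the largest $\mbQ$-divisor with $h^*D_Y\le D|_W$. The latter difference contains no whole fibre over a point of codimension one. Since $h$ is equidimensional, it is zero. Finally, $D_Y$ is nef of numerical dimension $\nu=\dim Y$, so it is big.
\end{proof}

By Lemma \ref{lemma:c}, our task is to bound $c(D)$ from below. We assume from now on that $k$ is uncountable.

\subsection{Sheaves along the generic fibre}

Let $f\colon D\to B$ be the semiample fibration of $D|_D$. Then $\dim B=\nu-1$. Fix the generic point $\eta$ of a component of $B$ of that dimension, and let $S_1,S_2,\ldots$ be the components of $D$ which meet $f^{-1}(\eta)$. Let $T=\sum n_iS_i$ be obtained by dividing their multiplicities in $D$ by the greatest common divisor. Put
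\[
\Phi=T\times_B\Spec\mcO_{B,\eta}.
\]
This is a connected Gorenstein scheme of pure dimension $g$. It is projective over any subfield $k(y_1,\dots,y_{\nu-1})$ of $\mcO_{B,\eta}$ of transcendence degree $\nu-1$, and its dualizing sheaf is $\omega=(K_X+T)|_\Phi$. We write $\mcO$ for the restriction of the sheaf $\mcO_X$ to the topological space of $\Phi$, and $\mft=\mcO(-T)$. Thus $\mcO_\Phi=\mcO/\mft$. Let $\xi$ be the generic point of $S_1$, and let $v$ be the valuation of $\mcO_\xi$.

For divisors on $X$, write $M\circ M'=M\cdot M'\cdot D^{\nu-1}\cdot A^{g-1}$. Then $M\circ S_i$ is a positive multiple of the degree of $M$ on the corresponding component of $\Phi_{\mathrm{red}}$. For a prime divisor $\Gamma\neq S_i$ we have $\Gamma\circ S_i\ge0$, with strict inequality exactly when $\Gamma\cap S_i$ meets $\Phi$. Since $D\circ S_i=0$, we get $T\circ S_i=0$ for all $i$. As $\Phi$ is connected, Zariski's lemma shows that an integral combination $Z$ of the $S_i$ satisfies
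\begin{equation}\label{eq:Zariski}
Z\circ Z\le0,\quad\text{with equality only if }Z\in\mbZ T.
\end{equation}

Part (1) of the next lemma is Mumford's argument (\cite{Mumford}, cf.\ \cite[Lemma 3.2]{Du}).

\begin{lemma}\label{lemma:Mumford}
\begin{enumerate}
\item If $M\circ S_i=0$ for all $i$, then every nonzero section of $M|_\Phi$ vanishes nowhere.
\item A vertical function $h$ with $v(h)\ge0$ is a global section of $\mcO$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $Z\le T$ be the largest effective divisor at whose generic points the section vanishes as a section of $M|_Z$. Divisors on $X$ have no embedded points. So $Z\ne T$, and the section comes from a section of $(M-Z)|_{T-Z}$ over $\Phi$ which is nonzero on each reduced component. Thus $Z\circ S_i\le0$ for every component $S_i$ of $T-Z$, and $Z\circ Z=-Z\circ(T-Z)\ge0$. By \eqref{eq:Zariski}, $Z=0$. The section is therefore nonzero on each component of $\Phi_{\mathrm{red}}$, where $M$ has degree zero, and so it has no zeros.

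(2) A vertical prime divisor other than the $S_i$ does not meet $\Phi$. Hence the part $Z$ of $\operatorname{div}(h)$ supported on the $S_i$ satisfies $Z\circ S_i=0$ for all $i$. By \eqref{eq:Zariski} it is a multiple of $T$, and the multiple is nonnegative.
\end{proof}

In particular $\sK=H^0(\Phi,\mcO_\Phi)$ is a field, and $[\sK:\sK^q]=q^{\nu-1}$. The line bundle $\mcN=\mft/\mft^2$ on $\Phi$ has finite order $m$, because $D|_D$ is semiample.

Let $\mcC$ be the category of $\mcO$-modules which have a finite filtration whose quotients are powers of $\mcN$. By Lemma \ref{lemma:Mumford} (1), a nonzero map between powers of $\mcN$ is an isomorphism. It follows that $\mcC$ is closed under kernels, cokernels and extensions, and that its simple objects are the $m$ powers of $\mcN$ (\cite[1.2]{Ringel}). It is also closed under twisting by $T$ and under $F^*$, which is exact because $X$ is smooth. The word \emph{subobject} always refers to $\mcC$.

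For $P\in\mcC$ we use three invariants:
\begin{itemize}
\item its length $\ell(P)$;
\item the length of its socle, $\sigma(P)=\sum_{i=0}^{m-1}\dim_{\sK}\Hom(\mcN^i,P)$;
\item its Loewy length $\lambda(P)$, the least length of a filtration with semisimple quotients.
\end{itemize}
The Loewy length is subadditive in extensions and does not increase on passing to a subquotient.

\begin{definition}
We say that $\Phi$ has \emph{growth of order $g$} if there is a constant $C$ such that $\ell(U)\le C\sigma(U)\lambda(U)^g$ for every $U\in\mcC$ with $\mft U=0$.
\end{definition}

In that case every $P\in\mcC$ satisfies
\begin{equation}\label{eq:growth}
\ell(P)\le C\sigma(P)\lambda(P)^{g+1}.
\end{equation}
Indeed, $\mft^{\lambda(P)}$ kills $P$. If $P[\mft^i]$ denotes the subobject killed by $\mft^i$, then each $P[\mft^{i+1}]/P[\mft^i]$ embeds in a twist of $P[\mft]$.

\begin{proposition}\label{proposition:growth}
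Assume that $g=2$, that $K_X|_\Phi\equiv0$, and that $\chi(\Phi,\mcO_\Phi)\ge0$. Then $\Phi$ has growth of order $2$.
\end{proposition}

\begin{proof}
We write $\hom$ and $\ext^i$ for dimensions over $\sK$, computed on $\Phi$. If $U'$ and $U''$ are iterated extensions of numerically trivial line bundles on $\Phi$, then $\chi(U',U'')\ge0$. By Serre duality,
\begin{equation}\label{eq:ext}
\ext^1(U',U'')\le\hom(U',U'')+\hom(U''\otimes\omega^{-1},U').
\end{equation}

Let $U\in\mcC$ be nonzero with $\mft U=0$. Let $U_1\subset U_2\subset\cdots$ be its socle filtration, and put $\sigma=\sigma(U)$ and $\ell_d=\ell(U_d)$. Fix $d\ge1$ and a simple object $S$, and let $b$ be the multiplicity of $S$ in the semisimple object $Q=U_{d+1}/U_d$. Put $U'=U_d\otimes\omega^{-1}$. Every map $S\to U_{d+1}$ lands in $U_d$, so \eqref{eq:ext} gives
\[
b\le\ext^1(S,U_d)\le\sigma+\hom(U',S).
\]
Using \eqref{eq:ext} again, we obtain
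\begin{align*}
b(b-\sigma)\le\hom(U',Q)&\le\hom(U',U_{d+1})+\ext^1(U',U_d)\\
&\le\hom(U',U_{d+1})+\hom(U',U_d)+\hom(U_d,U_d).
\end{align*}
By Lemma \ref{lemma:Mumford} (1), a line bundle $\mcN^i\otimes\omega^j$ with a nonzero map to $U$ is a power of $\mcN$. So $\hom(\mcN^i\otimes\omega^j,U)\le\sigma$ for all $i,j$, and each of the last three terms is at most $\sigma\ell_d$. As $\sigma\le\ell_d$, we get $b\le\sigma+\sqrt{3\sigma\ell_d}\le3\sqrt{\sigma\ell_d}$.

Summing over $S$ gives $\ell_{d+1}\le\ell_d+3m\sqrt{\sigma\ell_d}$, and so $\sqrt{\ell_{d+1}}\le\sqrt{\ell_d}+2m\sqrt\sigma$. Since $\ell_1=\sigma$, we conclude that $\ell_d\le4m^2\sigma d^2$. Take $d=\lambda(U)$.
\end{proof}

\subsection{The Frobenius estimate}

The functor $F^{e*}$ multiplies lengths by $q$. Its effect on Loewy lengths is much smaller.

\begin{lemma}\label{lemma:Loewy}
If $P\in\mcC$ is killed by $\mft^w$, then $\lambda(F^{e*}P)\le w(q+\lambda(P))$.
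\end{lemma}

\begin{proof}
Filtering $P$ by the $\mft^iP$, we may assume that $w=1$. Let $0=P_0\subset P_1\subset\dots\subset P_d=P$ be the socle filtration, and put
\[
G_l=\sum_{j-i\le l}\mft^iF^{e*}P_j\qquad(0\le i<q,\ 1\le j\le d).
\]
Then $G_{1-q}=0$ and $G_d=F^{e*}P$. Moreover $G_l/G_{l-1}$ is a quotient of $\bigoplus_{j-i=l}\mcN^i\otimes F^{e*}(P_j/P_{j-1})$, which is semisimple.
\end{proof}

Put $c=c(D)$. By Abhyankar's inequality, the restriction of $v$ to the field of vertical functions is either trivial or has residual transcendence degree $c-1$. So we can choose a transcendence basis $h=(h_1,\dots,h_c)$ of vertical functions of one of the following two types.
\begin{itemize}
\item[(a)] All $h_i$ are units at $\xi$, with algebraically independent residues.
\item[(b)] The same holds for $h_1,\dots,h_{c-1}$, and $v(h_c)>0$.
\end{itemize}
By Lemma \ref{lemma:Mumford} (2), the $h_i$ are global sections of $\mcO$.

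We will use the following fact twice. If $y_1,\dots,y_d$ are algebraically independent elements of a finitely generated field $L$ over $k$, then
\begin{equation}\label{eq:degree}
[L^q(y_1,\dots,y_d):L^q]\ge q^d/C,
\end{equation}
with $C$ independent of $q$. To see this, extend them to a transcendence basis $y_1,\dots,y_t$. Then $[L:L^q]=q^t$, and $L^q(y_1,\dots,y_d)$ contains $k(y_1,\dots,y_d,y_{d+1}^q,\dots,y_t^q)$, which has index $Cq^{t-d}$ in $L$.

\begin{proposition}\label{proposition:estimate}
Assume that $\Phi$ has growth of order $g$ and that $c\le\nu-g$. For every $\epsilon>0$ there are arbitrarily large integers $J$ with the following property. For all $q=p^e$ and all $M=A+aD$, the image of
\[
\mcO_\xi^q[h]\cdot H^0(X,M)\longrightarrow M_\xi/\mft^{qJ}M_\xi
\]
has length at most $\epsilon\,q^\nu J^{\nu-c+1}$ over the ring $\mcO_\xi^q$ of $q$-th powers.
\end{proposition}

\begin{proof}
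Let $s\le u$ be powers of $p$, to be chosen at the end. All constants below are independent of $s,u,q$ and $a$. Define
\[
u_s=u,\qquad u_j=u_{j+1}^2\quad(0\le j<s),\qquad J=u_0,\qquad N=qJ,\qquad \delta=N/s.
\]
For $0\le j\le s$, put $q_j=N/u_j=p^{e_j}$ and $N_j=N-j\delta$. Then $q_0=q$, every $q_j$ divides $\delta$, and
\begin{equation}\label{eq:scales}
q_{j+1}/q_j=N/q_{j+1}.
\end{equation}
We cut the thickening of order $N$ into $s$ layers of width $\delta$, and estimate the $j$-th layer using $q_j$-th powers.

\medskip
\noindent\underline{Step 1: the layers.}\ \ Put $\overline M=M/\mft^NM$, a sheaf on $\Phi$, and
\[
\mcR_j=\mcO[z_1,\dots,z_c]/(z_i^{q_j}-h_i),\qquad
E_j=(\mcR_j/\mft^{N/q_j}\mcR_j)\otimes_kH^0(X,M).
\]
As $\mcR_j$ is free of finite rank over $\mcO$, we have $E_j\in\mcC$ and $\lambda(E_j)\le N/q_j$. There are compatible ring homomorphisms
\begin{align*}
\mcR_{j+1}&\to\mcR_j,& y&\mapsto y^{q_{j+1}/q_j},& z_i&\mapsto z_i,\\
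\mcR_j&\to\mcO,& y&\mapsto y^{q_j},& z_i&\mapsto h_i,
\end{align*}
where $y\in\mcO$. They induce compatible maps $E_{j+1}\to E_j$ and $\mathrm{ev}_j\colon E_j\to\overline M$. The map $\mathrm{ev}_j$ is $\mcO$-linear as a map to $F^{e_j}_*\overline M$. We have to bound the length of $\mathrm{ev}_0(E_{0,\xi})$.

Let $Z_j$ be the largest subobject of $E_j$ with $\mathrm{ev}_j(Z_j)\subset\mft^{N_j}\overline M$. By maximality it is stable under the $z_i$. We have $Z_s=E_s$ and $\mathrm{ev}_0(Z_0)=0$. For $j<s$, let $Q_j\in\mcC$ be the image of
\[
F^{(e_{j+1}-e_j)*}Z_{j+1}\longrightarrow E_j/Z_j.
\]
It is an $\mcR_j$-module.

\medskip
\noindent\underline{Step 2: the length of $Q_j$.}\ \ Let $S$ be simple. By the maximality of $Z_j$, the map
\[
\Hom(S,E_j/Z_j)\longrightarrow\Hom(F^{e_j*}S,M/\mft^{N_j}M)
\]
induced by $\mathrm{ev}_j$ is injective. The $\mft$-adic filtration of $F^{e_j*}S$ has $q_j$ quotients. Each is a power of $\mcN$, on which $\sK=\operatorname{End}(S)$ acts through $q_j$-th powers. Moreover
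\[
\Hom(\mcN^i,M/\mft^{N_j}M)=H^0(\Phi,M\otimes\mcN^{N_j-1-i}).
\]
Since $D|_\Phi$ is a power of $\mcN$, this space has dimension at most $\theta=\max_i\dim_{\sK}H^0(\Phi,A\otimes\mcN^i)$ over $\sK$, hence at most $\theta q_j^{\nu-1}$ over $\sK^{q_j}$. Therefore
\[
\sigma(Q_j)\le m\theta q_j^\nu.
\]

Next, put $w=\delta/q_{j+1}$. Then $\mathrm{ev}_{j+1}(\mft^wZ_{j+1})\subset\mft^{N_j}\overline M$, so the Frobenius pullback of $\mft^wZ_{j+1}$ maps into $Z_j$. Thus $Q_j$ is a quotient of $F^{(e_{j+1}-e_j)*}(Z_{j+1}/\mft^wZ_{j+1})$. By Lemma \ref{lemma:Loewy} and \eqref{eq:scales},
\[
\lambda(Q_j)\le\frac{\delta}{q_{j+1}}\Big(\frac{q_{j+1}}{q_j}+\frac N{q_{j+1}}\Big)=\frac{2\delta}{q_j}.
\]
Now \eqref{eq:growth} gives
\begin{equation}\label{eq:Q}
\len_{\mcO_\xi}Q_{j,\xi}=n_1\,\ell(Q_j)\le Cq_j^\nu(\delta/q_j)^{g+1}.
\end{equation}

\medskip
\noindent\underline{Step 3: change of rings.}\ \ The ring $R_j=\mcR_{j,\xi}$ is local; let $\mfm_j$ be its maximal ideal. For an $R_j$-module, $\len$ will mean its length over $\mcO_\xi\subset R_j$. We claim that every $R_j$-module $Q$ of finite length satisfies
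\begin{equation}\label{eq:change}
\len(Q\otimes_{R_j}R_0)\le C(q/q_j)^{c-1}\len(Q).
\end{equation}
It suffices to treat $Q=R_j/\mfm_j$.

In case (a), $\len(Q)\ge q_j^c/C$ by \eqref{eq:degree}. The ideal $\mfm_jR_0$ contains the $(q_j/q)$-th power of a uniformizer of $\mcO_\xi$, and $R_0$ has rank $q^c$. So $\len(R_0/\mfm_jR_0)\le q^{c-1}q_j$.

In case (b), $\len(Q)\ge q_j^{c-1}/C$. Since $z_c\in\mfm_j$, we have $\len(R_0/\mfm_jR_0)\le q^{c-1}v(h_c)$. This proves \eqref{eq:change}.

\medskip
\noindent\underline{Step 4: summation.}\ \ Let $Y_j\subset\overline M_\xi$ be the $R_0$-submodule generated by $\mathrm{ev}_j(Z_{j,\xi})$. Then $Y_0=0$ and $Y_s=\mathrm{ev}_0(E_{0,\xi})$. The module $(Y_{j+1}+Y_j)/Y_j$ is a quotient of $Q_{j,\xi}\otimes_{R_j}R_0$. By \eqref{eq:Q} and \eqref{eq:change},
\[
\len(Y_s)\le C\,q^{c-1}\Big(\frac{qJ}{s}\Big)^{g+1}\sum_{j=0}^{s-1}q_j^{\nu-c-g}.
\]
If $c<\nu-g$, take $s=1$. The bound is $Cq^\nu J^{g+1}\le Cq^\nu J^{\nu-c}$, which suffices for all large $u$. If $c=\nu-g$, the bound is $Cs^{-g}q^\nu J^{\nu-c+1}$. In this case take $s$ with $Cs^{-g}\le\epsilon$, and any $u\ge s$.
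\end{proof}

\subsection{Producing vertical functions}

\begin{theorem}\label{theorem:key}
If $\Phi$ has growth of order $g$, then $c(D)\ge\nu-g+1$.
\end{theorem}

\begin{proof}
Suppose that $c=c(D)\le\nu-g$, and keep the functions $h_i$ chosen above. Let $k_0\subset k$ be a countable algebraically closed field over which $X$, $D$, $A$ and $h$ are defined. Choose $x\in X(k)$ lying over the generic point of $X_{k_0}$. Every subvariety through $x$ is movable.

Let $V$ be the closure of a component through $x$ of the fibre of $h$. By Lemma \ref{lemma:vertical}, $\gamma(V)=g$, that is, $\nu(D|_V)=\nu-c$. So $V$ contains a subvariety $V_0$ of dimension $\nu-c$ on which $D$ is big. By Fujita vanishing, after replacing $A$ by a multiple, the image of $H^0(X,A+aD)$ in $H^0(V_0,A+aD)$ has dimension $\chi(V_0,A+aD)$ for all $a\ge0$. Hence, for large $a$, there are sections $s_1,\dots,s_r$ of $M=A+aD$, defined over $k_0$ and linearly independent on $V$, with
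\[
r\ge a^{\nu-c}/C.
\]

\medskip
\noindent\underline{Claim.}\ \ There is an integer $I\ge1$ such that, for all large $q$ and $a=Iq$, the sections $s_1,\dots,s_r$ are linearly dependent over $k(X)^q(h)$.

\medskip
Let $I\ge1$ be any integer, let $q$ be large, and suppose that they are independent. Multiply them by monomials in $h$, with exponents less than $q$, which form a basis of $k(X)^q(h)$ over $k(X)^q$. Let $H_0$ be the sum of the polar divisors of the $h_i$; it does not contain $S_1$. By \eqref{eq:degree} we obtain
\[
\rho\ge q^\nu I^{\nu-c}/C
\]
sections of $M+qH_0$ which are independent over $k(X)^q$. They define an injection
\[
\mcO_X^{\oplus\rho}\longrightarrow F^e_*(M+qH_0)=F^e_*A\otimes\mcO_X(ID+H_0).
\]
Let $b_1,\dots,b_\rho$ be the valuations of its elementary divisors at $\xi$. The saturation of its image has determinant $\mcO_X(\Gamma)$, where $\Gamma$ is effective and has multiplicity $\sum b_i$ along $S_1$.

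We bound the degree of $\Gamma$. For large $e$, the sheaf $F^e_*\omega_X\otimes\mcO_X((n+1)A)$ is $0$-regular by Serre vanishing, hence globally generated. By duality, $F^e_*\mcO_X$ embeds in a direct sum of copies of $\mcO_X(K_X+(n+1)A)$. Also $F^e_*A$ embeds in $F^e_*(qA)=F^e_*\mcO_X\otimes A$. So the saturation embeds in a direct sum of copies of $\mcO_X(K_X+(n+2)A+ID+H_0)$, and
\[
\sum b_i\le\Gamma\cdot A^{n-1}\le C_1I\rho,
\]
with $C_1$ independent of $I$ and $q$.

Now take $J\ge2C_1$ as in Proposition \ref{proposition:estimate}, and let $I=\lfloor J/2C_1\rfloor$, so that $I\ge J/4C_1$. The $\mcO_\xi^q$-span of our $\rho$ sections in $M_\xi/\mft^{qJ}M_\xi$ has length at least
\[
\sum(J-b_i)\ge\rho J/2\ge q^\nu J^{\nu-c+1}/C.
\]
Here $C$ does not depend on $\epsilon$, $J$ or $q$. For $\epsilon<1/C$ this contradicts Proposition \ref{proposition:estimate}, and the claim follows.

\medskip
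Since everything is defined over $k_0$, there is a nontrivial relation $\sum y_is_i=0$ with $y_i\in k_0(X)^q[h]$. The nonzero $y_i$ are units at $x$. The $h_i$ are constant on $V$, so each $y_i|_V$ is a $q$-th power in $\mcO_{V,x}$. Therefore
\[
\sum y_i(x)\,s_i|_V=\sum\big(y_i(x)-y_i\big)s_i|_V
\]
is a nonzero section of $(A+IqD)|_V$ which lies in $\mfm_x^q$.

Both $V$ and a smooth projective alteration $\widetilde V\to V$ can be defined over the algebraic closure of $k_0(h(x))$, and $x$ is a generic point of $V$ over this field. So the alteration is finite over a neighbourhood of $x$. Apply Lemma \ref{lemma:subvariety} at a point of $\widetilde V$ above $x$, and take the image. We get a subvariety $Z\subsetneq V$ through $x$ with $\gamma(Z)\ge g$. It is movable of codimension greater than $c$, which contradicts Lemma \ref{lemma:c} (1).
\end{proof}

\subsection{End of the proof}\label{subsection:end}

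\begin{proof}[Proof of Theorem \ref{theorem:main}]
Here $g=2$ and $\nu=n-2$. By Lemma \ref{lemma:c}, it suffices to show that $c(D)=\nu$.

\medskip
\noindent\underline{Step 1: $c(D)\ge\nu-1$.}\ \ We write $T_\eta$ and $\Phi_\eta$ to show the dependence on $\eta$. We have $D=\sum m_\eta T_\eta+D'$ with $m_\eta>0$ and $D^{\nu-1}\cdot D'\equiv0$. Since $D-K_X$ is nef, $-K_X$ is nef on each $\Phi_\eta$. On the other hand, $K_X\cdot D^\nu\cdot A\ge0$ by Proposition \ref{proposition:c2}. Hence $K_X$ is vertical and has degree zero on every component of every $\Phi_\eta$. It follows that $K_X|_{\Phi_\eta}\equiv0$ and $K_X^2\cdot D^\nu=0$. By Proposition \ref{proposition:c2}, either hypothesis of the theorem gives $c_2(X)\cdot D^\nu\ge0$.

Choose $\eta$ such that $T=T_\eta$ satisfies $c_2(X)\cdot D^{\nu-1}\cdot T\ge0$. By Riemann--Roch, the coefficient of $a^{\nu-1}/(\nu-1)!$ in $\chi(T,aD)$ is
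\[
D^{\nu-1}\cdot T\cdot\Big(\frac{T^2}6+\frac{T\cdot K_X}4+\frac{K_X^2+c_2(X)}{12}\Big)
=\frac{D^{\nu-1}\cdot T\cdot c_2(X)}{12}\ge0.
\]
By the Leray spectral sequence for $f|_T$, this coefficient is a positive multiple of $\chi(\Phi_\eta,\mcO_{\Phi_\eta})$. So Proposition \ref{proposition:growth} and Theorem \ref{theorem:key} give $c(D)\ge\nu-1$.

In the remaining steps we suppose that $c(D)=\nu-1$ and derive a contradiction.

\medskip
\noindent\underline{Step 2: the canonical divisor of the fibre.}\ \ Let $\pi\colon X'\to X$ be the normalized graph of a transcendence basis of vertical functions, and let $H_0$ be the sum of their polar divisors on $X$. Let $X'\to Y$ be the Stein factorization of $X'\to(\mbP^1)^{\nu-1}$, and let $H$ be the pullback of an ample divisor on $Y$. By Lemma \ref{lemma:vertical}, $\pi^*D-\delta H$ is pseudo-effective for some $\delta>0$, and $D$ has numerical dimension one on the generic fibre, which is a threefold.

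We claim that every vertical Cartier divisor $G$ on $X'$ satisfies
\begin{equation}\label{eq:proportional}
G\cdot H^i\cdot D^{\nu-i}\cdot A=0\qquad(0\le i\le\nu-1).
\end{equation}
Assume this for some $i\le\nu-2$, and consider the form $\langle y,y'\rangle=y\cdot y'\cdot H^i\cdot D^{\nu-1-i}\cdot A$. Since $\pi^*D-\delta H$ is pseudo-effective and $D^{\nu+1}\equiv0$, it vanishes on the span of $D$ and $H$. For the same reason
\[
\langle D,A\rangle\ge\delta^{\nu-1-i}H^{\nu-1}\cdot D\cdot A^2>0,
\]
and so $\langle A,A\rangle>0$ as well. Choose $t$ with $\langle H-tD,A\rangle=0$. By Theorem \ref{theorem:inequalities} (3), the isotropic class $H-tD$ lies in the kernel of the form. Hence $\langle G,H\rangle=t\langle G,D\rangle=0$, and \eqref{eq:proportional} follows by induction.

The morphism $\pi$ is an isomorphism outside $\Supp H_0$. So $K_{X'}\le G$ for $G=\pi^*(K_X+lH_0)$ with $l\gg0$, and $G$ is vertical. Let $V$ be a projective resolution (\cite{CP}) of the reduced geometric generic fibre of $X'\to Y$. By Theorem \ref{theorem:basechange}, the projection formula and \eqref{eq:proportional} for $i=\nu-1$,
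\begin{equation}\label{eq:KV}
K_V\cdot D\cdot A\le G|_V\cdot D\cdot A=0.
\end{equation}

\medskip
\noindent\underline{Step 3: threefold abundance.}\ \ The threefold $V$ is not uniruled, because $X$ is not. The divisor $D_V=D|_V$ is effective, nef and nonzero. Choose a rational $\epsilon>0$ such that $(V,\epsilon D_V)$ is klt. By Theorem \ref{theorem:threefold}, this pair has a log minimal model $(V',\epsilon D_{V'})$ with semiample log canonical divisor.

Suppose that $K_{V'}+\epsilon D_{V'}\equiv0$. Since $K_{V'}$ is pseudo-effective, $D_{V'}=0$. The pullback of $D_V$ to a common resolution is then nef, effective, nonzero and exceptional over $V'$, contrary to the negativity lemma.

So some multiple of $K_V+\epsilon D_V$ moves in a pencil. By \eqref{eq:KV} and $D_V^2\equiv0$, every component $Z$ of a member of this pencil has $Z\cdot D\cdot A=0$. These surfaces cover $V$, and $V$ dominates $X$. Spreading them out gives a movable surface in $X$ with $\gamma=2$. By Lemma \ref{lemma:c} (1), $c(D)=\nu$, a contradiction.
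\end{proof}

\begin{remark}
The assumption $g=2$ is used in two places. One is \eqref{eq:ext}, where Serre duality bounds $\ext^1$ by dimensions of spaces of maps. The other is Step 3: Theorem \ref{theorem:key} leaves fibres of dimension at most $2g-1$, and for $g=2$ these are threefolds.
\end{remark}

\section{Fourfolds and abelian fibrations}

It remains to prove Theorems \ref{theorem:fourfold} and \ref{theorem:abelian}.

\subsection{Four-dimensional case}

When $\nu=2$, the base $Y$ in Lemma \ref{lemma:c} (2) is a surface, and Keel's theorem gives semiampleness.

\begin{proof}[Proof of Theorem \ref{theorem:fourfold}]
(1) Assume that $D$ is semiample on $\Supp D$. Then $D|_D$ is semiample by Theorem \ref{theorem:Keel} (2). Since $p>3=\binom32$, the proof of Theorem \ref{theorem:main} gives $c(D)=2$. Take $h\colon W\to Y$ and $D_Y$ as in Lemma \ref{lemma:c} (2). By Theorem \ref{theorem:Keel} (3), it suffices to show that $D_Y$ is semiample.

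As $D_Y$ is nef and big, only finitely many curves on $Y$ have degree zero against it. Let $\Gamma$ be a connected component of their union. By Theorem \ref{theorem:Keel} (1), it suffices to show that $D_Y|_\Gamma$ is semiample. Each of these curves is contained in $\Supp D_Y$ or disjoint from it, so the same holds for $\Gamma$. In the disjoint case there is nothing to prove.

Otherwise $h^{-1}(\Gamma)_{\mathrm{red}}$ maps into $\Supp D$. The pullback of $D_Y$ to it is semiample and numerically trivial, hence torsion. So it is also torsion on the Stein factorization $\Gamma'$ of $h^{-1}(\Gamma)_{\mathrm{red}}\to\Gamma$. The fibres of $h$ are geometrically connected, so $\Gamma'\to\Gamma$ is a finite universal homeomorphism. We conclude by Theorem \ref{theorem:Keel} (2).

(2) By adjunction, $K_S\sim_{\mbQ}(1+t)S|_S$ is nef. So $S|_S$ is semiample by Theorem \ref{theorem:threefold} (2). Apply (1) to $D=lS$ for an integer $l>t$.
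\end{proof}

\subsection{Abelian fibres of any dimension}

For abelian varieties, the Fourier--Mukai transform replaces Proposition \ref{proposition:growth}.

\begin{proof}[Proof of Theorem \ref{theorem:abelian}]
Here $T=D$, and $\Phi$ is the generic fibre of $f$. Let $U\in\mcC$ with $\mft U=0$. Over $\overline{\sK}$, the bundle $U$ is an iterated extension of torsion line bundles on an abelian variety. By \cite{Mukai1}, the Fourier--Mukai transform is an exact equivalence between iterated extensions of algebraically trivial line bundles and sheaves of finite length on the dual abelian variety.

The transform of $U$ has socle of length $\sigma(U)$, and each of its stalks is killed by the $\lambda(U)$-th power of the maximal ideal. Its Matlis dual therefore has $\sigma(U)$ generators in total, over regular local rings of dimension $g$. Hence
\[
\ell(U)\le\sigma(U)\binom{\lambda(U)+g-1}{g}\le\sigma(U)\lambda(U)^g.
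\]
So $\Phi$ has growth of order $g$, and $c(D)\ge\nu-g+1$ by Theorem \ref{theorem:key}. Let $X'$ be the normalized graph of a transcendence basis of vertical functions, let $Y=(\mbP^1)^{c(D)}$, and apply Lemma \ref{lemma:vertical}.
\end{proof}

\end{document}
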